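\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exas}[thm]{Examples}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{thm}\textbf{\thethm}\, }
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathrm E}
\newcommand{\M}{\mathrm M}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\oa}{\overline\alpha}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{Von Staudt's theorem and quadratic forms\\ that vanish on the units}
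\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Von Staudt's theorem holds over a ring if every harmonic mapping of its
projective line arises, on each connected component, from a Jordan
homomorphism and projectivities. We determine all semilocal rings and all
rings of $S$-integers in number fields with this property. In both cases the
only obstruction is a symmetric biadditive form for which every unit is
isotropic. The proofs rest on a sufficient and a necessary condition that
apply to arbitrary rings. We also show that the theorem holds over
$\M_n(A)$, $n\geq3$, for every ring $A$ containing $1/2$, and that it can
fail for $n=2$. Finally, we describe the harmonic mappings into projective
lines over reduced commutative rings, assuming only that the given ring is
generated by its units and contains $1/30$.
\end{abstract}

\section{Introduction}

\para
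By a theorem of \textsc{von Staudt}, a permutation of the real projective
line that preserves harmonic quadruples is a projectivity.
\textsc{Schreier} and \textsc{Sperner}, \textsc{Ancochea}, and \textsc{Hua}
found the corresponding results for fields and skew fields of characteristic
$\neq2$. Jordan homomorphisms were introduced in the course of this work; see
\cite{hav20}. Versions for rings with many units are given in
\cite{lim-comm}, \cite{lim-loc}, \cite{mcd}, and \cite{schae}. The most
general result we know of is due to \textsc{Havlicek} \cite{hav15}. It
assumes that $2$ is a unit and that for any $x_1,\dots,x_5$ there is an $x$
such that all $x-x_i$ are units. Some hypothesis is needed, as polynomial
rings show \cite[pp.~359--360]{bb}. Such failures led \textsc{Bartolone} and
\textsc{Di Franco} \cite{bdf} to impose a stronger condition on the mappings.
We keep the classical condition and ask over which rings it suffices.

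\para\label{para:standard}
The expected mappings were constructed by \textsc{Bartolone} \cite{bart} for
rings of stable rank $2$ and by \textsc{Blunck} and \textsc{Havlicek}
\cite{bh} in general. Let $C$ be the connected component of $\infty=R(1,0)$
in the projective line $\PP(R)$, and let $E(t)=\smat{t&1\\-1&0}$. By
\cite[4.4, 4.8]{bh}, each Jordan homomorphism $\alpha:R\to R'$ yields a well
defined harmonic mapping $\oa:C\to\PP(R')$, namely
\begin{equation}\label{eq:oa}
 \infty\cdot E(t_1)\cdots E(t_n)\ \mapsto\
 \infty\cdot E(\alpha(t_1))\cdots E(\alpha(t_n)).
\end{equation}
We call a mapping $C\to\PP(R')$ \emph{standard} if it is some $\oa$ followed
by a projectivity. We say that \emph{von Staudt's theorem holds over $R$} if,
for every ring $R'$, every harmonic mapping $C\to\PP(R')$ is standard. All
components of $\PP(R)$ are projectively equivalent, and each harmonic
quadruple lies in one of them. So this describes all harmonic mappings of
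$\PP(R)$.

\para
Our answers involve the following linear condition on the group $R^*$ of
units.
\begin{itemize}
\item[(Q)] A symmetric biadditive mapping $b$ from $R\times R$ to an abelian
group is zero whenever $b(u,u)=0$ for all $u\in R^*$.
\end{itemize}
The main results are these.
\begin{itemize}
\item Condition (Q) implies von Staudt's theorem if $R/pR$ is finite for each
prime $p$, in particular for every $\QQ$-algebra (Theorem~\ref{thm:Q}). A
variant of (Q) suffices for all rings (Theorem~\ref{thm:main}).
\item For semilocal rings (Q) is necessary and sufficient. It means that
$|R/2R|\leq2$ and that $\FF_3\times\FF_3$ is not a quotient of $R$
(Theorem~\ref{thm:semilocal}).
\item For rings of $S$-integers in number fields (Q) is again necessary and
sufficient. There is also an exact criterion for torsion-free $R'$, and it is
met whenever the number field has a real embedding
(Theorem~\ref{thm:number}).
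\item For $R=\M_n(A)$, with $n\geq3$ and $A$ arbitrary, all harmonic mappings
are standard provided that $R'$ has no $2$-torsion
(Theorem~\ref{thm:matrix}).
\item If $R'$ is commutative and reduced, then a description by
(\ref{eq:oa}), with an additive $\alpha$, holds for every ring that is
generated by its units and contains $1/30$ (Theorem~\ref{thm:reduced}).
\end{itemize}

For arbitrary rings a gap remains. Let $2\in R^*$, let $\cS$ be the ring of
symmetric tensors in $R\otimes R$, and let $\cU$ be the subring spanned by
the tensors $u\otimes u$ with $u\in R^*$. Then (Q) says that the inclusion
$\cU\to\cS$ is surjective. We prove that von Staudt's theorem forces it to be
an epimorphism of rings (Theorem~\ref{thm:epi}). We do not have a single
criterion that is both necessary and sufficient for all rings.

\para
Section~\ref{se:charts} reduces the problem to a restricted form of Jensen's
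functional equation. The use of this equation goes back to the classical
proofs and to \cite{lim-comm}. Local coordinates and the induction along
products of matrices $E(t)$ are used in \cite{hav15}. Our reduction differs
in that it needs no units beyond a generating set. In Section~\ref{se:jensen}
we solve the equation by computing in a group ring; related questions on
mappings that are affine in prescribed directions are treated in \cite{as}
and \cite{kt}. Section~\ref{se:exotic} constructs non-standard harmonic
mappings from quadratic forms, and Section~\ref{se:exact} derives the exact
criteria. Section~\ref{se:reduced} deals with reduced rings by a different
method. An application to chain geometries concludes the paper.

\section{Harmonic mappings in local coordinates}\label{se:charts}

\para
Rings are associative with $1\neq0$, and fields are commutative. Unadorned
tensor products are taken over $\ZZ$. A ring is \emph{generated by its units}
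if each element is a sum of units. A \emph{Jordan homomorphism} is an
additive mapping with $\alpha(1)=1$ and
$\alpha(yxy)=\alpha(y)\alpha(x)\alpha(y)$.

We use the following facts from \cite[Section~4]{bh} and
\cite[Section~2]{hav15}. The points of $\PP(R)$ are the submodules $R(a,b)$
of $R^2$, where $(a,b)$ is the first row of an invertible matrix. This row is
unique up to a left unit factor. The group $\GL_2(R)$ acts from the right by
\emph{projectivities}. The stabilizer of $\infty$ consists of the lower
triangular matrices with units on the diagonal. The \emph{distant} pairs are
the images of $(\infty,R(0,1))$ under $\GL_2(R)$. We identify $x\in R$ with
$R(x,1)$. Then $R$ is the set of points distant from $\infty$, and $x,y\in R$
are distant exactly when $x-y\in R^*$. For $t\in R$ and $u\in R^*$,
\begin{equation}\label{eq:E}
 \infty\cdot E(t)=t,\qquad 0\cdot E(t)=\infty,\qquad u\cdot E(t)=t-u^{-1}.
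\end{equation}
The products of matrices $E(t)$ form the group $\E_2(R)$, and
$C=\infty\cdot\E_2(R)$ is the connected component of $\infty$ for the distant
relation. Let $G$ be the stabilizer of $C$ in $\GL_2(R)$. It contains
$\E_2(R)$ and the stabilizer of $\infty$.

The \emph{harmonic quadruples} are the images of $(\infty,0,1,-1)$ under
$\GL_2(R)$. Those starting with $\infty$ are
\begin{equation}\label{eq:H}
 (\infty,\,x,\,x+u,\,x-u)\quad\text{with }x\in R,\ u\in R^*.
\end{equation}
A mapping is \emph{harmonic} if it takes harmonic quadruples to harmonic
quadruples. It then takes distant pairs to distant pairs. After composing it
with a projectivity we may assume that it is \emph{fundamental}, which means
that $\infty,0,1$ go to $\infty,0,1$.

\para\label{para:charts}
Let $M$ be an abelian group. We call $f:R\to M$ a \emph{Jensen mapping} if
\[
 f(x+u)+f(x-u)=2f(x)\quad\text{for all }x\in R,\ u\in R^*,
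\]
and \emph{affine} if $f-f(0)$ is additive.

Let $\mu:C\to\PP(R')$ be harmonic. Given $g\in G$, choose $g'\in\GL_2(R')$
with $\mu(\infty\cdot g)=\infty\cdot g'$. Then $\mu(x\cdot g)=f(x)\cdot g'$
defines a mapping $f:R\to R'$, which we call a \emph{chart} of $\mu$. By
(\ref{eq:H}), each chart is a Jensen mapping, and $f(x+u)-f(x)$ is a unit for
$u\in R^*$. Since $f(n)-f(0)=n(f(1)-f(0))$, an integer $n$ that is invertible
in $R$ is invertible in $R'$. We call $\mu$ \emph{locally affine} if all its
charts are affine.

If $\mu(\infty)=\infty$, then the restriction $\mu|R$ is a chart. For a
standard $\mu$ this restriction has the form $x\mapsto
d^{-1}(\alpha(x)a+c)$, so it is affine.

\begin{prop}\label{prop:equi}
Let $R$ be generated by its units, and let $\mu:C\to\PP(R')$ be harmonic,
fundamental, and locally affine. Put $\alpha=\mu|R$. Then $\mu$ is given by
\textup{(\ref{eq:oa})}, and
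\begin{equation}\label{eq:U}
 \alpha(uxu)=\alpha(u)\alpha(x)\alpha(u)\quad
 \text{for all }x\in R,\ u\in R^*.
\end{equation}
\end{prop}

\begin{proof}
For $t\in R$ define $\mu_t(p)=\mu(p\cdot E(t))\cdot E(\alpha(t))^{-1}$. This
mapping is harmonic and locally affine, and it fixes $\infty$ and $0$. For a
unit $u$ we have $\mu(u\cdot E(t))=\alpha(t)-\alpha(u^{-1})$, so (\ref{eq:E})
gives
\[
 \mu_t(u)=\alpha(u^{-1})^{-1}.
\]
Thus $\mu_t$ is fundamental. As the units generate $R$, the additive mapping
$\alpha^\dagger:=\mu_t|R$ depends only on $\alpha$ and not on $t$. The same
formula shows $\alpha^{\dagger\dagger}=\alpha$. On the other hand,
$E(1)^3=\diag(-1,-1)$, so three applications of $\mu\mapsto\mu_1$ lead back
to $\mu$. Hence $\alpha^{\dagger\dagger\dagger}=\alpha$, and therefore
$\alpha^\dagger=\alpha$. In particular, $\alpha(u^{-1})=\alpha(u)^{-1}$.

Now (\ref{eq:oa}) follows by induction on $n$, simultaneously for all $\mu$
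as in the statement with $\mu|R=\alpha$, because
\[
 \mu\bigl(\infty\cdot E(t_1)\cdots E(t_n)\bigr)
 =\mu_{t_n}\bigl(\infty\cdot E(t_1)\cdots E(t_{n-1})\bigr)\cdot
 E(\alpha(t_n)).
\]
The matrix $E(u)E(u^{-1})E(u)=-\diag(u,u^{-1})$ takes the point $x$ to $uxu$.
So (\ref{eq:oa}), applied to the sequence $(x,u,u^{-1},u)$, gives
(\ref{eq:U}).
\end{proof}

Additive mappings satisfying (\ref{eq:U}) are a Jordan analogue of the
U-homomorphisms of \textsc{Cohn} \cite{cohn}.

We say that $R$ \emph{satisfies \textup{(J)} for $M$} if $R$ is generated by
its units and every Jensen mapping $R\to M$ is affine. If no group is named,
(J) is required for all abelian groups.

\begin{thm}\label{thm:main}
Let $R$ and $R'$ be rings. If $R$ satisfies \textup{(J)} for the additive
group of $R'$, then every harmonic mapping $C\to\PP(R')$ is standard.
\end{thm}

\begin{proof}
We may assume that the mapping is fundamental. It is locally affine by (J),
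so Proposition~\ref{prop:equi} applies. Fix $x\in R$ and put
$q(y)=\alpha(yxy)-\alpha(y)\alpha(x)\alpha(y)$. Since $\alpha$ is additive,
$q(y+u)+q(y-u)=2q(y)+2q(u)$. By (\ref{eq:U}), $q$ vanishes on $R^*$. So $q$
is a Jensen mapping with $q(0)=0$, and it is additive by (J). As the units
generate $R$, we get $q=0$. Thus $\alpha$ is a Jordan homomorphism.
\end{proof}

\section{Jensen's equation along the units}\label{se:jensen}

\para\label{para:A}
Take the integral group ring of the additive group of $R$, with basis
elements $[a]$, and put $d_a=[a]-1$. Let $\cA$ be its quotient by the
relations
\[
 d_u^2=0\quad\text{for all }u\in R^*,
\]
and let $I$ be the ideal of $\cA$ generated by all $d_a$. Then
\[
 d_{a+b}=d_a+d_b+d_ad_b,\qquad d_{nu}=nd_u\quad(n\in\ZZ,\ u\in R^*).
\]
If a set $X$ generates $R$ additively, then the $d_a$ with $a\in X$ generate
$I$.

The Jensen mappings $R\to M$ form an $\cA$-module under $([a]f)(x)=f(x+a)$,
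and $f$ is affine exactly when $I^2f=0$. So we have to show that $I^2$
vanishes, at least up to torsion that does not occur in $M$.

\begin{lem}\label{lem:log}
Let $R$ be generated by its units, and suppose that \textup{(Q)} holds for
mappings with values in $\QQ$-vector spaces. Then $I^2$ is a torsion group.
Hence $R$ satisfies \textup{(J)} for all torsion-free groups.
\end{lem}

\begin{proof}
The ideal $I$ is generated by the $d_u$, so its elements are nilpotent.
Hence $\ell(a)=\log[a]$ defines an additive mapping $R\to\QQ\otimes\cA$, and
$\ell(u)=d_u$ for $u\in R^*$. The form $b(x,y)=\ell(x)\ell(y)$ satisfies
$b(u,u)=0$, so it is zero. Thus $d_ud_v=0$ in $\QQ\otimes\cA$ for all units
$u,v$.
\end{proof}

\begin{thm}\label{thm:Q}
Let $R$ be a ring.
\begin{enumerate}
\item Condition \textup{(J)} implies \textup{(Q)}.
\item If \textup{(Q)} holds, then $|R/2R|\leq2$ and $R$ is generated by its
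units.
\item If \textup{(Q)} holds and $R/pR$ is finite for every prime $p$, then
\textup{(J)} holds, and so von Staudt's theorem holds over $R$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $b$ be as in (Q), with values in a group $M$ that we may assume to be
divisible. The addition $(m,x)+(n,y)=(m+n+b(x,y),x+y)$ makes $M\times R$ an
abelian extension of $R$ by $M$. It splits, so there is an $f:R\to M$ with
$f(x+y)=f(x)+f(y)+b(x,y)$. This $f$ is a Jensen mapping since $b(u,u)=0$.
Hence it is affine, and $b=0$.

(b) If $|R/2R|>2$, then $R/2R$ carries a non-zero alternating $\FF_2$-bilinear
form. Such a form is symmetric, contrary to (Q). So $R=\ZZ+2R$. Let $R_0$ be
the additive span of $R^*$. Applying (Q) to $b(x,y)=xy+yx+R_0\in R/R_0$ gives
$2R\subseteq R_0$. Hence $R=R_0$.

(c) Applying (Q) to $b(x,y)=d_xd_y+I^3\in I^2/I^3$ gives $I^2=I^3$. By
Lemma~\ref{lem:log}, $I^2$ is the direct sum of its $p$-primary components.
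Each component $P$ is an ideal, so $IP=P$.

Choose units $u_1,\dots,u_r$ whose classes generate the group $R/pR$. Let
$z\in P$, say $p^kz=0$. The $u_i$ and the elements $p^kw$ with $w\in R^*$
generate $R$, and $d_{p^kw}z=p^kd_wz=0$. Any product of $r+1$ factors from
$d_{u_1},\dots,d_{u_r}$ is zero. Hence $I^{r+1}z=0$. As $r$ does not depend
on $z$, we obtain $P=I^{r+1}P=0$.
\end{proof}

\para
Often (J) can be checked directly. An element $a$ is \emph{twin-good}
\cite{ss} if there is a unit $u$ such that $u+a$ and $u-a$ are units.
Nilpotent elements are twin-good. If $a$ is twin-good, then so is every
\emph{equivalent} element $vaw$ with $v,w\in R^*$.

\begin{lem}\label{lem:twin}
\begin{enumerate}
\item If $u$, $u+a$, and $u-a$ are units, then $2d_a^2=4d_ud_a=0$.
\item If each of $a$, $b$, and $a+b$ is a unit or twin-good, then
$4d_ad_b=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $x=d_u$ and $y=d_{u+a}$. From $[u-a]=(1+2x)(1-y)$ we get
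$0=d_{u-a}^2=-4xy$. From $[a]=(1+y)(1-x)$ we get $d_a^2=-2xy$ and
$d_ud_a=xy$.

(b) By (a), the elements $d_a^2$, $d_b^2$, and $d_{a+b}^2$ are killed by $2$.
Moreover, $d_{a+b}^2\equiv2d_ad_b$ modulo the ideal $(d_a^2,d_b^2)$.
\end{proof}

\begin{thm}\label{thm:matrix}
Let $R'$ be a ring without $2$-torsion. Every harmonic mapping $C\to\PP(R')$
is standard in each of the following cases.
\begin{enumerate}
\item Every element of $R$ is a unit or twin-good.
\item $R=\M_n(A)$, where $n\geq3$ and $A$ is an arbitrary ring.
\item $R=\M_2(A)$, where $A$ is generated by its units.
\end{enumerate}
If in addition $2\in R^*$, then von Staudt's theorem holds over $R$.
\end{thm}

\begin{proof}
It suffices to find an additive generating set $X$ of $R$ such that every
element of $X\cup(X+X)$ is a unit or twin-good. Then $R$ is generated by its
units, $4I^2=0$ by Lemma~\ref{lem:twin}, and Theorem~\ref{thm:main} applies.
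The last assertion follows since $2\in R^*$ forces $2\in R'^*$.

(a) Take $X=R$.

(b) Let $X$ consist of the matrices $ae_{ij}$ with $a\in A$. As $n\geq3$, any
two positions can be moved strictly above the diagonal by permuting rows and,
independently, columns. So every element of $X\cup(X+X)$ is equivalent to a
nilpotent matrix.

(c) Let $X$ consist of the matrices $ae_{ij}$ with $a\in A^*$. A sum of two of
them is invertible if their positions share neither a row nor a column. In
all other cases row and column operations lead to a matrix $ce_{12}$.
\end{proof}

Part (a) contains \cite[Theorem~1]{hav15}, whose hypothesis is needed only
for the three elements $0,a,-a$ in place of five arbitrary ones.

\section{Non-standard harmonic mappings}\label{se:exotic}

We begin with the obstruction at the prime $2$.

\begin{prop}\label{prop:two}
If $|R/2R|>2$, then von Staudt's theorem fails over $R$.
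\end{prop}

\begin{proof}
In characteristic $2$ the harmonic quadruples are the quadruples
$(p_0,p_1,p_2,p_2)$ with $p_0,p_1,p_2$ mutually distant. So every injection
$\iota:\PP(R/2R)\to\PP(L)$, where $L$ is a field of characteristic $2$, is
harmonic. Choose $x\in R/2R$ other than $0,1$. For large $L$ there is a
fundamental injection with $\iota(x+1)\neq\iota(x)+1$. Its composite with
reduction modulo $2$ is harmonic, and it is not standard by
\ref{para:charts}.
\end{proof}

The next construction deforms the mapping induced by the Jordan homomorphism
$x\mapsto(x,x^\circ)$ of $R$ into $R\times R^\circ$, where $R^\circ$ is the
opposite ring.

\begin{prop}\label{prop:deform}
Let $M$ be a left module over $R\otimes R$, let $b:R\times R\to M$ be
biadditive, and put $q(x)=b(x,x)$. Suppose that $q(1)=0$, that $2q\neq0$, and
that
\begin{equation}\label{eq:q}
 q(ux)=(u\otimes u)\,q(x)\quad\text{for all }x\in R,\ u\in R^*.
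\end{equation}
Then there are a ring $R'$ with additive group $R\oplus R\oplus M$ and a
harmonic mapping $\PP(R)\to\PP(R')$ whose restriction to $C$ is not standard.
\end{prop}

\begin{proof}
Make $M$ a bimodule over $R\times R^\circ$ by
\[
 (x,y^\circ)m=(x\otimes1)m,\qquad m(x,y^\circ)=(1\otimes y)m,
\]
and let $R'=(R\times R^\circ)\oplus M$ with $M^2=0$. For $g\in\GL_2(R)$ let
$g^\circ\in\GL_2(R^\circ)$ be its transpose, and put
$g^\sharp=E(0)^{-1}(g^\circ)^{-1}E(0)$. As in \cite[3.8(b), 4.10(b)]{bh},
$g\mapsto g^\sharp$ is a homomorphism with
\[
 E(t)^\sharp=E(t^\circ),\qquad
 \begin{pmatrix}u&0\\ *&v\end{pmatrix}^{\!\sharp}
 =\begin{pmatrix}(v^{-1})^\circ&0\\ *&(u^{-1})^\circ\end{pmatrix}.
\]
We regard $\hat g=(g,g^\sharp)$ as an element of $\GL_2(R')$ and define
\[
 \mu(\infty\cdot g)=R'\bigl(1,q(g_{11})\bigr)\cdot\hat g .
\]

To see that $\mu$ is well defined, let $h=\smat{u&0\\ *&v}$ fix $\infty$. Then
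$\hat h$ is lower triangular, with diagonal entries $h_1=(u,(v^{-1})^\circ)$
and $h_2=(v,(u^{-1})^\circ)$. Since $M^2=0$,
\[
 R'(1,m)\cdot\hat h=R'(1,h_1^{-1}mh_2)
 =R'\bigl(1,(u^{-1}\otimes u^{-1})m\bigr)\quad\text{for }m\in M.
\]
As $(hg)_{11}=ug_{11}$, equation (\ref{eq:q}) shows that $hg$ and $g$ give
the same point.

Next consider a harmonic quadruple $(\infty,0,1,-1)\cdot g$, and put
$a=g_{11}$, $c=g_{21}$. Apply $\mu$ and then $\hat g^{-1}$. The first point
becomes $R'(1,q(a))$. For $k\in\{0,1,-1\}$ the point $k\cdot g=\infty\cdot
E(k)g$ becomes $R'(k-q(ka+c),1)$. The matrix $\smat{1&-q(a)\\0&1}$ takes the
first of these points to $\infty$ and the others to
\[
 \bigl(1+kq(a)\bigr)\bigl(k-q(ka+c)\bigr)
 =-q(c)+k\bigl(1-b(a,c)-b(c,a)\bigr).
\]
The coefficient of $k$ is a unit, so the quadruple has the form (\ref{eq:H}).
Hence $\mu$ is harmonic.

Finally, $\mu(\infty)=\infty$ and $\mu(t)=(t,t^\circ)-q(t)$. Thus $\mu(0)=0$
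and $\mu(t)+\mu(-t)=-2q(t)$, so $\mu|R$ is not affine.
\end{proof}

\begin{exas}\label{exa:fail}
Proposition~\ref{prop:deform} shows that von Staudt's theorem fails over the
following rings.
\begin{enumerate}
\item Any ring with a surjective homomorphism
$(\varphi,\psi):R\to\FF_3\times\FF_3$. Let $x\otimes y$ act on $M=\FF_3$ as
$\varphi(x)\varphi(y)$, and put $q(x)=\varphi(x)^2-\psi(x)^2$.
\item $R=\M_2(A)$ with $A=K[t]$ and $K$ a field of characteristic $\neq2$.
Let $M=A^2\otimes_AA^2$ and
\[
 q(x)=\frac{d(\det x)}{dt}\,(e_1\otimes e_2-e_2\otimes e_1).
\]
Both sides of (\ref{eq:q}) equal $(\det u)q(x)$, since $\det u\in K^*$. So the
bound $n\geq3$ in Theorem~\ref{thm:matrix}(b) is sharp.
\item $R=\QQ[t,t^{-1}]$. Let $x\otimes y$ act on $M=\QQ$ as $x(1)y(1)$, and
put $q(x)=x(2)x(1/2)-x(1)^2$.
\end{enumerate}
\end{exas}

\para\label{para:tensors}
These examples have a common source. Let $k$ be $\ZZ[1/2]$ or $\QQ$, and put
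$P=k\otimes R\otimes R$. Write $x^{[2]}$ for $1\otimes x\otimes x\in P$. The
symmetric tensors form a $k$-subalgebra $\cS$ of $P$, which is spanned by the
$x^{[2]}$. Let $\cU$ be the $k$-subalgebra spanned by the $u^{[2]}$ with
$u\in R^*$.

\begin{thm}\label{thm:epi}
If von Staudt's theorem holds over $R$, then
\begin{equation}\label{eq:epi}
 1\otimes s=s\otimes1\ \text{ in }\cS\otimes_\cU\cS\quad
 \text{for all }s\in\cS,
\end{equation}
so that $\cU\to\cS$ is an epimorphism of rings. If $R$ is torsion-free and
$k=\QQ$, it is enough to assume that all harmonic mappings $C\to\PP(R')$ with
torsion-free $R'$ are standard.
\end{thm}

\begin{proof}
Let $M=P\otimes_\cU\cS$ and $q(x)=1\otimes x^{[2]}-x^{[2]}\otimes1$. Since $2$
is invertible in $k$, this $q$ comes from a biadditive mapping. It satisfies
$q(1)=0$ and (\ref{eq:q}). Symmetrization shows that $\cS$ is a direct
summand of the right $\cU$-module $P$, so $\cS\otimes_\cU\cS$ embeds in $M$.
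If (\ref{eq:epi}) fails, then $2q\neq0$, and Proposition~\ref{prop:deform}
gives a non-standard mapping.
\end{proof}

\section{Semilocal rings and number rings}\label{se:exact}

\para
A ring is \emph{semilocal} if its quotient by the Jacobson radical is a
finite product of matrix rings over skew fields. This includes all finite
rings and all finite-dimensional algebras.

\begin{thm}\label{thm:semilocal}
For a semilocal ring $R$ the following statements are equivalent.
\begin{enumerate}
\item Von Staudt's theorem holds over $R$.
\item $R$ satisfies \textup{(Q)}.
\item $|R/2R|\leq2$, and $\FF_3\times\FF_3$ is not a quotient of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (a) implies (c) by Proposition~\ref{prop:two} and
Example~\ref{exa:fail}(a). Statement (b) implies (c) by
Theorem~\ref{thm:Q}(b) and the form $\varphi(x)\varphi(y)-\psi(x)\psi(y)$
from that example. By Theorems \ref{thm:main} and \ref{thm:Q}(a), it remains
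to derive (J) from (c).

Among the simple factors of $R/\mathrm{rad}\,R$, each of $\FF_2$ and $\FF_3$
occurs at most once. Let $N$ be the kernel of the projection of $R$ onto the
product of these small factors; if there are none, put $N=R$. Then $R=\ZZ+N$.

Any other factor $\M_n(D)$ has characteristic $\neq2$, and all its elements
are twin-good (cf.\ \cite{ss}). Indeed, a singular matrix is equivalent to a
nilpotent one, and an invertible matrix is equivalent to $1$. The element $1$
is twin-good because the factor contains a skew field with more than three
elements, namely $D$ or $\FF_{3^n}$.

Units lift modulo the radical. So for each $a\in N$ there is a unit $u\in1+N$
such that $u\pm a$ are units. In particular, $R$ is generated by its units.
By Lemma~\ref{lem:twin}, $4d_ad_b=0$ for all $a,b\in N$, and $4d_ud_a=0$.
Since $1-u\in N$ and $d_1$ lies in the ideal $(d_u,d_{1-u})$, also
$4d_1d_a=0$. Together with $d_1^2=0$ this gives $4I^2=0$.

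Finally, $R=\ZZ+2R=\ZZ+4R$. So $R$ is generated by $1$ and the elements $4w$
with $w\in R^*$, whence $I=(d_1)+4I$. Therefore $I^2\subseteq4I^2=0$.
\end{proof}

\para
By a \emph{number ring} we mean a localization $R$ of an order $\cO$ in an
algebraic number field $K$. Rings of integers and rings of $S$-integers are
examples. Every finite subset of $R$ lies in $u\cO$ for some $u\in R^*$, and
$R/aR$ is finite for $a\neq0$.

\begin{thm}\label{thm:number}
Let $R$ be a number ring with field of fractions $K$.
\begin{enumerate}
\item Von Staudt's theorem holds over $R$ if and only if $R$ satisfies
\textup{(Q)}.
\item All harmonic mappings $C\to\PP(R')$ with torsion-free $R'$ are standard
if and only if no non-zero quadratic form on the $\QQ$-vector space $K$
vanishes on $R^*$.
\item The condition in \textup{(b)} holds if $K$ has a real embedding.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Sufficiency is Theorem~\ref{thm:Q}(c). For necessity let $Q$ be the
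quotient of the symmetric square $\mathrm{Sym}^2_\ZZ(R)$ by the subgroup
spanned by the squares of the units. Condition (Q) means $Q=0$. The group
$R^*$ acts diagonally on $Q$, and the image of $\mathrm{Sym}^2_\ZZ(\cO)$
generates $Q$ under this action. So $Q$ is a finitely generated
$\ZZ[R^*]$-module. In the notation of \ref{para:tensors}, $k\otimes
Q\cong\cS/\cU$.

Suppose that $k\otimes Q\neq0$. Being finitely generated over the commutative
ring $\cU$, the module $\cS/\cU$ maps onto a residue field $F$ of $\cU$.
Choose $s\in\cS$ with non-zero image. The induced mapping
$\cS\otimes_\cU\cS\to F\otimes_\cU F=F$ kills $s^2\otimes1$ but not
$s\otimes s$. Hence (\ref{eq:epi}) fails.

Thus von Staudt's theorem implies $\ZZ[1/2]\otimes Q=0$, and by finite
generation a power of $2$ kills $Q$. It also implies $R=\ZZ+2R$, by
Proposition~\ref{prop:two}, whence $Q=2Q$. So $Q=0$.

(b) The condition means $\QQ\otimes Q=0$. It is necessary by the argument
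above with $k=\QQ$. Assume now that it holds. The ring $R$ need not be
generated by its units, so we shall glue standard mappings defined on
sublines.

Let $R_0$ be the subring spanned by $R^*$. It spans $K$ over $\QQ$, since
otherwise the square of a non-zero linear form would vanish on $R^*$. So
$m\cO\subseteq R_0$, and hence $mR\subseteq R_0$, for some integer $m\geq1$.
By Lemma~\ref{lem:log}, both $R_0$ and $K$ satisfy (J) for torsion-free
groups. Put $R''=\QQ\otimes R'$ and $C_0=\infty\cdot\E_2(R_0)$. As in
\cite[4.3]{bh}, we have inclusions $C_0\subseteq C\subseteq\PP(K)$ and
$\PP(R')\subseteq\PP(R'')$.

Let $\mu:C\to\PP(R')$ be harmonic and fundamental, and let $g\in\E_2(R)$. By
Theorem~\ref{thm:main}, the mapping $p\mapsto\mu(p\cdot g)$ is standard on
$C_0$. Its Jordan homomorphism extends $\QQ$-linearly to one from $K$ to
$R''$. So there is a harmonic mapping $\nu_g:\PP(K)\to\PP(R'')$ that agrees
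with $\mu$ on $C_0\cdot g$.

Two harmonic mappings $\PP(K)\to\PP(R'')$ are equal if they agree on
$\{\infty\}\cup(z+R_0)$ for some $z\in K$. Indeed, we may assume that $z=0$
and that both are fundamental. Their restrictions to $K$ are additive and
agree on $R_0$, so they are equal, and Proposition~\ref{prop:equi} applies.

We claim that $\nu_{E(t)g}=\nu_g$ for $t\in R$. Since $E(t)$ is $E(0)$
followed by the translation $x\mapsto x+t$, we have $C_0\cdot E(t)=C_0+t$.
The set $C_0\cap(C_0+t)$ contains $\infty$ and is invariant under
translations by $R_0$. So the claim follows once this set contains a point
$z\in K$.

For $t\in R_0$ we can take $z=0$. This covers the case of finite $R^*$,
because then $R_0=\ZZ[\zeta]$ is the maximal order of a cyclotomic field,
and $R=R^*\cO=R_0$. Now let $R^*$ be infinite and $t\neq0$. As $R/mtR$ is
finite, there is a unit $u\neq1$ in $1+mtR$. Then $c=(1-u)/t$ and $c/u$ are
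non-zero elements of $R_0$. The set $C_0$ contains the inverses of all such
elements. Hence it contains both $z=1/c$ and $z-t=u/c$, which proves the
claim.

So all $\nu_g$ are equal, and $\mu$ is the restriction of one fundamental
harmonic mapping of $\PP(K)$. By Theorem~\ref{thm:main} and its proof, the
latter equals $\oa$ for a Jordan homomorphism $\alpha:K\to R''$. As
$\alpha|R=\mu|R$ takes values in $R'$, the mapping $\mu$ is standard.

(c) A quadratic form on $K$ is a linear combination of products $\sigma\tau$
of embeddings $K\to\overline\QQ\subset\mathbb C$. Distinct characters are
linearly independent. So it suffices to show that distinct unordered pairs
$\sigma,\tau$ give distinct characters of $\cO^*$. Otherwise
$\prod_\sigma\sigma(u)^{n_\sigma}=1$ for all $u\in\cO^*$, where the integers
$n_\sigma$ have sum $0$ and are not all $0$. After applying an automorphism of
$\overline\QQ$ we may assume that $n_\sigma\neq0$ for a real $\sigma$. Taking
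logarithms of absolute values gives a non-trivial linear relation among the
$\log|u|_v$, with $v$ archimedean, whose coefficients have sum $0$. By
Dirichlet's unit theorem, every such relation is a multiple of one with
positive coefficients. This is a contradiction.
\end{proof}

\begin{exas}
\begin{enumerate}
\item Let $R$ be the ring of integers of a number field with a real
embedding. Then every harmonic mapping $C\to\PP(R)$ is standard, although $2$
is not a unit.
\item Von Staudt's theorem holds over $\ZZ[1/2,\sqrt5]$. With
$\varepsilon=(1+\sqrt5)/2$, the three units $1$, $\varepsilon$, and
$\varepsilon^2=1+\varepsilon$ already give (Q).
\item It fails over $\ZZ[1/2,\sqrt{29}]$, although this ring is generated by
its units. These are the elements $\pm2^i\varepsilon^j$ with
$\varepsilon=(5+\sqrt{29})/2$. As $\varepsilon^2=1+5\varepsilon$, the
quadratic form $x+y\varepsilon\mapsto xy\bmod5$ vanishes on all of them.
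\end{enumerate}
\end{exas}

\section{Mappings into projective lines over reduced rings}
\label{se:reduced}

\para
The ring $R'$ in Proposition~\ref{prop:deform} has nilpotent elements. We now
show that, for commutative $R'$ without such elements, local affinity holds
without any relations among the units. The reason is that charts at
different points restrict one another.

\begin{thm}\label{thm:reduced}
Let $R$ be generated by its units, with $30\in R^*$. Let $R'$ be commutative
and reduced, and let $\mu:C\to\PP(R')$ be a fundamental harmonic mapping.
\begin{enumerate}
\item The mapping $\mu$ is given by \textup{(\ref{eq:oa})}, where
$\alpha=\mu|R$ is additive and satisfies \textup{(\ref{eq:U})}.
\item Suppose that $R$ is commutative and that no four distinct homomorphisms
of $R$ into a field agree on each unit up to sign. Then $\alpha$ is a
homomorphism of rings, so $\mu$ is standard.
\end{enumerate}
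\end{thm}

\begin{proof}
By Proposition~\ref{prop:equi}, part (a) follows once $\mu$ is locally
affine. Both this and the multiplicativity of $\alpha$ can be tested after
composing with the homomorphisms of $R'$ into fields. So let $R'=L$ be a
field. By \ref{para:charts}, $30\neq0$ in $L$.

(a) We have to show that $d_vd_wf=0$ for every chart $f$ and all units $v,w$.
The substitution $y\mapsto x+yv$ comes from an element of $G$. So it is
enough to prove
\begin{equation}\label{eq:goal}
 \mu(t+1)=\mu(t)+1\quad\text{for }t\in R^*
\end{equation}
for every fundamental harmonic mapping $\mu:C\to\PP(L)$.

Put $\Lambda=\ZZ[1/30]$. Jensen's equation for the units $30^{-n}u$ shows
that every chart satisfies
\begin{equation}\label{eq:line}
 f(x+\lambda u)=f(x)+\lambda\bigl(f(x+u)-f(x)\bigr)\quad
 (\lambda\in\Lambda,\ u\in R^*).
\end{equation}
In particular, $\mu(\lambda)=\lambda$. The group $\GL_2(\Lambda)$ acts on $C$
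and on $\PP(L)$. For each of its elements $g$, the mapping
$\mu^g(p)=\mu(p\cdot g)\cdot g^{-1}$ is again fundamental. This is clear for
diagonal matrices and for the $E(\lambda)$, and every $g$ is a product of
such matrices by the Euclidean algorithm.

For a basis $(a,b)$ of $\Lambda^2$ let $g$ be the matrix with rows $a,b$, and
put $[a,b]=\det g$ and $\delta_t(a,b)=\mu^g(t)\in L^*$. Thus
\[
 \mu\bigl(R(ta+b)\bigr)=L\bigl(\delta_t(a,b)\,a+b\bigr),
\]
and therefore
\begin{equation}\label{eq:swap}
 \delta_t(a,b)^{-1}=\delta_{t^{-1}}(b,a).
\end{equation}
By (\ref{eq:line}), $\delta_t(a,b)$ does not change when $a$ or $b$ is
multiplied by a unit of $\Lambda$, and $\delta_t(a,b+\lambda
a)=\mu^g(t+\lambda)-\lambda$ is a polynomial in $\lambda$ of degree at most
one. Hence, for fixed $a$, the function $b\mapsto[a,b]\,\delta_t(a,b)$ is
given by a non-zero linear form on $L^2$. By (\ref{eq:swap}), the same is
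true for $a\mapsto[a,b]/\delta_t(a,b)$ when $b$ is fixed.

Let $a_1=(1,0)$, $a_2=(0,1)$, and $a_3=a_1+a_2$. Let $\ell_i$ and $D_i$ be
the linear forms given by $\ell_i(b)=[a_i,b]$ and
$D_i(b)=[a_i,b]\,\delta_t(a_i,b)$. Each of the vectors $b=(s,1)$ with
$s=2,\dots,6$ forms a basis with every $a_i$. Linearity in $a$ shows that
$\ell_1^2/D_1+\ell_2^2/D_2=\ell_3^2/D_3$ holds at these vectors. They
represent five distinct points of $\PP(L)$, so we obtain an identity of
quartic forms,
\begin{equation}\label{eq:quartic}
 \ell_1^2D_2D_3+\ell_2^2D_1D_3=\ell_3^2D_1D_2.
\end{equation}

Assume that $D_1$ is not proportional to $\ell_1$. By (\ref{eq:quartic}), it
is then proportional to $D_j$ for some $j\in\{2,3\}$. Let $k$ be the other
index in $\{2,3\}$. The forms $\ell_1^2,\ell_2^2,\ell_3^2$ are linearly
independent, so $D_k$ is not proportional to $D_1$. Hence $D_k$ is
proportional to $\ell_k$, and (\ref{eq:quartic}) reduces to
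\[
 c\,\ell_j^2+c'\ell_1^2=\ell_kD_1\quad\text{with }c,c'\in L^*.
\]
Here $\ell_k=\ell_j+\varepsilon\ell_1$ with $\varepsilon=\pm1$. It follows
that $c'=-c$ and $D_1=c(\ell_j-\varepsilon\ell_1)$. So $D_1$ vanishes at
$b=a_j-\varepsilon a_1$. But $(a_1,b)$ is a basis and
$\delta_t(a_1,b)\neq0$, a contradiction.

Thus $D_1$ is proportional to $\ell_1$. This gives
$\delta_t(a_1,a_3)=\delta_t(a_1,a_2)$, which is (\ref{eq:goal}).

(b) Let $R_2$ be the subring spanned by the squares of units. By
(\ref{eq:U}), $\alpha(rx)=\alpha(r)\alpha(x)$ for $r\in R_2$ and $x\in R$. So
$\alpha|R_2$ is a homomorphism, and $\alpha$ induces a linear form on the
$L$-algebra $B=L\otimes_{R_2}R$. This algebra is spanned by the commuting
elements $\alpha(u)^{-1}\otimes u$, each of which has square $1$. Hence $B$ is
a directed union of subalgebras isomorphic to finite powers of $L$, and its
$L$-algebra homomorphisms into $L$ separate its elements.

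These homomorphisms restrict to distinct homomorphisms $\varphi_i:R\to L$
with $\varphi_i(u)=\pm\alpha(u)$ for all units $u$. By hypothesis there are
at most three of them. So $B\cong L^r$ with $r\leq3$, and $\alpha=\sum
c_i\varphi_i$ with $c_i\in L$. The $\chi_i=\varphi_i/\varphi_1$ are distinct
characters of $R^*$ with values $\pm1$, and $(\sum c_i\chi_i)^2=1$. As
$r\leq3$, the products $\chi_i\chi_j$ with $i<j$ are distinct and
non-trivial. Linear independence of characters gives $2c_ic_j=0$ for $i<j$.
Since $\alpha(1)=1$, the mapping $\alpha$ is one of the $\varphi_i$.
\end{proof}

The hypothesis in (b) holds, for instance, if the commutative ring $R$ is
generated by the squares of its units and one further unit. So over
$\QQ[t,t^{-1}]$ all harmonic mappings into projective lines over reduced
commutative rings are standard, in contrast to Example~\ref{exa:fail}(c). We
do not know whether this hypothesis can be omitted for commutative $R$.

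\section{On isomorphisms of chain geometries}

\para
Let $R$ be an algebra over a field $K$. The \emph{chains} of the chain
geometry $\Sigma(K,R)$ are the images of $\PP(K)$ under $\GL_2(R)$. Those
through $\infty$ are the sets $\{\infty\}\cup(x+Ku)$ with $u\in R^*$, and two
distinct points are distant exactly when they lie on a chain \cite{herz}. An
\emph{isomorphism} is a bijection that preserves chains in both directions.
The usual argument with a net of three parallel classes makes the preceding
results available for such mappings.

\begin{prop}
Suppose that $|K|>2$ and that there is an $a\in R\setminus K$ such that $a$
and $1+a$ are units. Then every isomorphism $\Sigma(K,R)\to\Sigma(K',R')$ is
harmonic.
\end{prop}

\begin{proof}
Projectivities act transitively on triples of mutually distant points. So it
suffices to show that a fundamental isomorphism $f$ satisfies $f(-1)=-1$. The
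lines of the plane $K+Ka$ with direction $1$, $a$, or $1+a$ are mapped onto
lines of the affine space $R'$ over $K'$. Let $\Pi$ be the plane spanned by
$f(K)$ and $f(Ka)$. Each line $r+K(1+a)$ with $r\in K^*$ meets $K$ and $Ka$
in two distinct points, so it is mapped into $\Pi$. Each line $sa+K$ with
$s\in K$ has at least two points off $K(1+a)$, so it is mapped into $\Pi$ as
well.

Hence parallel lines in the three directions have parallel images. For
$r,s\in K$ this gives $f(r+sa)=f(r)+f(sa)$ and then
\[
 f(r+s)+f(sa)-f(r)\in K'f(1+a).
\]
Subtracting the case $r=0$, we find that $f(r+s)-f(r)-f(s)$ lies in $K'\cap
K'f(1+a)=0$. So $f$ is additive on $K$.
\end{proof}

Taking $a=1+e_{12}$ and applying Theorem~\ref{thm:matrix}(b), we obtain a
fundamental theorem for chain geometries that needs no assumption on the
stable rank or the units of the coefficient algebra.

\begin{cor}
Let $A$ be any algebra over a field $K$ of characteristic $\neq2$, and let
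$n\geq3$. Every isomorphism $\Sigma(K,\M_n(A))\to\Sigma(K',R')$ is given on
$C$ by $\oa$ followed by a projectivity, where $\alpha:\M_n(A)\to R'$ is a
Jordan isomorphism.
\end{cor}

\begin{thebibliography}{99}

\bibitem{as}
Artstein-Avidan S, Slomka BA (2016) The fundamental theorems of affine and
projective geometry revisited. arXiv:1604.01762

\bibitem{bart}
Bartolone C (1989) Jordan homomorphisms, chain geometries and the fundamental
theorem. Abh Math Sem Univ Hamburg \textbf{59}: 93--99

\bibitem{bb}
Bartolone C, Bartolozzi F (1985) Topics in geometric algebra over rings. In:
Kaya R, Plaumann P, Strambach K (eds) Rings and Geometry, pp 353--389.
Dordrecht: Reidel

\bibitem{bdf}
Bartolone C, Di Franco F (1979) A remark on the projectivities of the
projective line over a commutative ring. Math Z \textbf{169}: 23--29

\bibitem{bh}
Blunck A, Havlicek H (2003) Jordan homomorphisms and harmonic mappings.
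Monatsh Math \textbf{139}: 111--127. arXiv:1304.0178

\bibitem{cohn}
Cohn PM (1966) On the structure of the $\GL_2$ of a ring. Inst Hautes
\'Etudes Sci Publ Math \textbf{30}: 5--53

\bibitem{hav15}
Havlicek H (2015) Von Staudt's theorem revisited. Aequationes Math
\textbf{89}: 459--472. arXiv:1302.4042

\bibitem{hav20}
Havlicek H (2020) Germ\'an Ancochea's work on projectivities, harmonicity
preservers and semi-homomorphisms. arXiv:2004.00886

\bibitem{herz}
Herzer A (1995) Chain geometries. In: Buekenhout F (ed) Handbook of Incidence
Geometry, pp 781--842. Amsterdam: Elsevier

\bibitem{kt}
Khare A, Tikaradze A (2022) Recovering affine-linearity of functions from
their restrictions to affine lines. arXiv:2212.02429

\bibitem{lim-comm}
Limaye BV, Limaye NB (1977) The fundamental theorem for the projective line
over commutative rings. Aequationes Math \textbf{16}: 275--281

\bibitem{lim-loc}
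Limaye BV, Limaye NB (1977) Fundamental theorem for the projective line over
non-commutative local rings. Arch Math (Basel) \textbf{28}: 102--109

\bibitem{mcd}
McDonald BR (1981) Projectivities over rings with many units. Comm Algebra
\textbf{9}: 195--204

\bibitem{schae}
Schaeffer H (1974) Das von Staudtsche Theorem in der Geometrie der Algebren.
J Reine Angew Math \textbf{267}: 133--142

\bibitem{ss}
Siddique F, Srivastava AK (2012) Decomposing elements of a right
self-injective ring. arXiv:1211.5383

\end{thebibliography}
\end{document}
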